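# A short proof of Chen's local regularity theorem for spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** B.-L. Chen proved that a four-dimensional spacetime has immersed harmonic coordinates of definite size, with $W^{1,p}$ control, if its Ricci tensor and the Lie derivative of its metric along a timelike vector field are bounded. We give a short proof. It rests on a triangular elliptic system for the metric and the vector field, and on an elementary way of enlarging an almost flat chart. We obtain one chart that serves all exponents $p$ and all accuracies.

## 1. Introduction

Let $(M,g)$ be a smooth Lorentzian 4-manifold with a smooth timelike vector field $X$. Put
$$u^2=-g(X,X),\qquad \hat g=g+2u^{-2}X^\flat\otimes X^\flat .$$
The metric $\hat g$ is Riemannian, and $\hat B(x,r)$ denotes its balls. We write $B_r=\{|z|<r\}\subset\mathbb R^4$, $\delta$ for the Euclidean metric, $\eta$ for the Minkowski metric, and $e_0=(1,0,0,0)$. The hypothesis is:

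**(H)** The ball $\hat B(x_0,a)$ has compact closure, and on it $|\mathrm{Ric}_g|_{\hat g}\le a^{-2}$ and $u^{-1}|\mathcal L_Xg|_{\hat g}\le a^{-1}$.

**Theorem 1.** *There are universal constants $c,C>0$, and constants $C_p$ depending only on $p$, with the following property. If (H) holds, there is a smooth immersion $\Psi:B_{ca}\to M$ with $\Psi(0)=x_0$ such that the coordinates $z^\alpha$ are $\Psi^*\hat g$-harmonic and, for all $0<r\le ca$ and $0<p<\infty$:*

1. $\Psi(B_r)\supset\hat B(x_0,r/2)$;
2. $\sup_{B_r}\big(|g-\eta|+|\hat g-\delta|+|u^{-1}X-e_0|\big)\le C(r/a)^{1/2}$;
3. $a^{-4}\int_{B_r}\big(|\partial g|^p+|\partial\hat g|^p+u^{-p}|\partial X|^p\big)\,dz\le C_p\,(r/a)^2\,a^{-p}$.

*Here tensors are identified with their components in the coordinates $z$.*

Given $\epsilon$ and $p$, choose $r=a/c_1$ so small that $C(r/a)^{1/2}\le\epsilon$ and $C_p(r/a)^2\le\epsilon$, and put $c_2=2c_1$. This gives Chen's theorem together with his estimate for $X$ [5, Theorem 1.1 and Corollary 1.2].

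**The dependence on $p$.** The statement in the introduction of [5] says that $c_1,c_2$ depend only on $\epsilon$. The formulation proved there, [5, (2.4)], lets them depend on $\epsilon$ and $p$, as we do. Section 6 shows that this is necessary: with constants independent of $p$, the statement is false even in Minkowski space.

### Previous work

When $\mathrm{Ric}_g=0$ and $X$ is Killing, local curvature estimates are due to Anderson [2] and, without a chronology assumption, to Chen [4]. To my knowledge, [5] contains the only proof of the general theorem. That proof has four parts.

* It computes the Ricci tensor of $\hat g$, an equation for $u$, and a Hodge system for the twist of $X$.
* It blows up, takes a Gromov–Hausdorff limit, and shows that the limits in local charts are flat.
* It handles collapse by refining the smoothing construction of Petersen–Wei–Ye [12] and pulling back by the exponential map of the smoothed metric.
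* It blows up a second time, constructs a Cheeger–Gromov limit, and upgrades weak to strong convergence by an iteration of elliptic estimates.

### What is new

Two arguments replace most of this.

* **A triangular system (Section 3).** In $\hat g$-harmonic coordinates, the components of $X$ solve an elliptic equation whose only source is $\mathcal L_Xg$. Given $X$, the components of $g$ then solve an elliptic equation too. Strong convergence follows at once, and the curvature of $\hat g$ is never computed.
* **Inflation of charts (Section 5, Step 4).** An almost flat chart can be enlarged by finitely many small moves, each made inside one neighbouring chart. Collapse does not affect this procedure.

The resulting proof has one blow-up, no smoothing and no global limit space. It quotes only linear elliptic theory and classical curvature identities. In particular, it does not use the estimates of [2], [4] or [5].

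Several ideas are borrowed. Blowing up a harmonic radius goes back to Anderson [1], and the immersed version appears in [12] and [5]. Lemma 7 is a local form of Anderson's Bochner argument [2, §2]. Maximizing over all limit charts follows [5, §4.2]. The ellipticity of the exactly stationary equations is classical [11]. Modifying a map one chart at a time is in the spirit of Cheeger [3] and of the Ehresmann–Thurston deformation argument.

## 2. Charts

### Linear theory

Let $A^{\mu\nu}$ be symmetric, uniformly elliptic and Hölder continuous on a ball $B\subset\mathbb R^4$. Let $B'\Subset B$ and $2\le p<\infty$. For $v$ in $W^{1,p}(B)$ and $W^{2,p}(B)$ respectively,
$$\|v\|_{W^{1,p}(B')}\le C\big(\|\partial_\mu(A^{\mu\nu}\partial_\nu v)\|_{W^{-1,p}(B)}+\|v\|_{L^p(B)}\big),\tag{E1}$$
$$\|v\|_{W^{2,p}(B')}\le C\big(\|A^{\mu\nu}\partial_\mu\partial_\nu v\|_{L^p(B)}+\|v\|_{L^p(B)}\big).\tag{E2}$$
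The constants depend only on $p$, the domains, and the ellipticity and Hölder bounds. Moreover,
$$A^{\mu\nu}\partial_\mu\partial_\nu:W^{2,p}\cap W^{1,p}_0(B)\to L^p(B)\ \text{ is an isomorphism.}\tag{E3}$$
See [9, Ch. 7] and [10, Theorems 9.11 and 9.15]. We also use Schauder theory and the strong maximum principle [10].

In dimension four, $W^{1,8}(B)$ is an algebra and embeds in $C^{1/2}(\bar B)$. By Rellich's theorem and duality, $L^4(B)$ embeds compactly in $W^{-1,p}(B)$ for every $2\le p<\infty$.

### The radius

A *pair* $U=(g,X)$ consists of a Lorentzian metric and a timelike vector field. Put $U_0=(\eta,e_0)$. For an immersion $\Phi:B_r\to M$, set
$$U^\Phi=\big(\Phi^*g,\ \Phi^*X/u(\Phi(0))\big),$$
viewed as a vector-valued function on $B_r$. The normalization is harmless, since multiplying $X$ by a positive constant changes neither $\hat g$ nor (H).

An **$r$-chart at $x$** is a smooth immersion $\Psi:B_r\to M$ with $\Psi(0)=x$ and $\hat g$-harmonic coordinates, such that
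$$U^\Psi(0)=U_0,\qquad r^{1/2}\|\partial U^\Psi\|_{L^8(B_r)}\le\epsilon_0 .$$
Morrey's inequality gives
$$|U^\Psi(z)-U_0|\le C\epsilon_0(|z|/r)^{1/2}.\tag{1}$$
Fix the universal constant $\epsilon_0>0$ so small that (1) confines $U^\Psi$ to a compact set of Lorentzian forms and timelike vectors on which
$$\tfrac12\le u\le2,\qquad \tfrac14\delta\le\hat g\le4\delta .$$
In particular $\Psi(B_r)\subset\hat B(x,2r)$. The restriction of an $r$-chart to $B_s$, $s<r$, is an $s$-chart.

Let $\rho(x)\in[0,\infty]$ be the supremum of the radii of charts at $x$. Replacing $g$ by $\lambda^2g$ multiplies $\rho$ by $\lambda$. Our main task is to bound $\rho(x_0)/a$ from below. We need three elementary lemmas.

**Lemma 2 (lifting).** *Let $\Psi:B_r\to(N,\hat g)$ be a local diffeomorphism with $\Psi^*\hat g\ge\frac14\delta$. Then $\Psi(B_r)\supset\hat B(\Psi(0),r/2)$.*

*Further, let $D\ni z_0$ be convex and open, and let $\Phi:D\to N$ be smooth with $\Phi(z_0)=\Psi(0)$. Suppose each path $\Phi|_{[z_0,z]}$ has length $l(z)<r/2$. Then there is a unique smooth $h:D\to B_r$ with $h(z_0)=0$ and $\Psi\circ h=\Phi$. It satisfies $|h(z)|\le2l(z)$.*

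*Proof.* Take a path from $\Psi(0)$ of length $l<r/2$. Any partial lift starting at $0$ has Euclidean length at most $2l<r$. It therefore has an endpoint in $B_r$ and can be continued, so the whole path lifts. This proves the first claim.

Let $h(z)$ be the endpoint of the lift of $\Phi|_{[z_0,z]}$. That lift is given by finitely many local inverses of $\Psi$, and the same inverses lift all nearby segments. Hence $h$ is smooth. Two lifts agree on an open and closed set, which gives uniqueness. ∎

**Lemma 3 (pullback).** *Let smooth maps $h_j$ converge in $W^{2,8}_{\rm loc}(D)$ to a smooth local diffeomorphism $h:D\to\Omega$. Let $U_j\to U$ in $W^{1,8}_{\rm loc}(\Omega)$, with $U$ smooth. Then on each $D'\Subset D$, the maps $h_j$ are local diffeomorphisms for large $j$, and $h_j^*U_j\to h^*U$ in $W^{1,8}(D')$.*

*Proof.* Since $h_j\to h$ in $C^1_{\rm loc}$, each point lies in a ball on which the $h_j$ are eventually uniformly bi-Lipschitz. On that ball, $(U_j-U)\circ h_j\to0$ in $W^{1,8}$ by change of variables, and $U\circ h_j\to U\circ h$ in $C^1$. Also $(dh_j)^{\pm1}\to(dh)^{\pm1}$ in the algebra $W^{1,8}$. ∎

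An orthonormal frame containing $X/u$ shows that $\hat g^{\mu\nu}=g^{\mu\nu}+2u^{-2}X^\mu X^\nu$ and that $g$ and $\hat g$ have the same volume element. From now on, with $|g|=|\det g|$ inside square roots, we put
$$A^{\mu\nu}=\sqrt{|g|}\,\big(g^{\mu\nu}+2u^{-2}X^\mu X^\nu\big),\qquad Pv=\partial_\mu(A^{\mu\nu}\partial_\nu v).\tag{2}$$
Thus $v$ is $\hat g$-harmonic exactly when $Pv=0$.

**Lemma 4 (harmonic correction).**

*(a) Let $\Phi_j$ be immersions of neighbourhoods of $\bar B_3$ into spacetimes $(M_j,g_j,X_j)$, with $U^{\Phi_j}\to U_0$ in $W^{1,8}(B_3)$. Then $\rho(\Phi_j(0))\ge5/2$ for large $j$.*

*(b) On any $(M,g,X)$, the function $\rho$ has a positive lower bound on each compact set.*

*Proof.* (a) Solve $P_jy_j=0$ in $B_3$ with $y_j=z$ on $\partial B_3$. The difference $w_j=y_j-z$ is smooth on $\bar B_3$ and satisfies
$$\Delta w_j=(\delta^{\mu\nu}-A_j^{\mu\nu})\partial_\mu\partial_\nu w_j-(\partial_\mu A_j^{\mu\nu})\,\partial_\nu(z+w_j).$$
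By (E3) for the Euclidean Laplacian,
$$\|w_j\|_{W^{2,8}}\le C\|A_j-\delta\|_{W^{1,8}}\big(1+\|w_j\|_{W^{2,8}}\big).$$
Hence $y_j\to\mathrm{id}$ in $W^{2,8}(B_3)$, and so in $C^1$.

Compose $y_j$ with affine maps tending to the identity, so that $y_j(0)=0$ and the pair equals $U_0$ at the origin of the new coordinates. This is possible by Gram–Schmidt, starting with the unit vector $X/u$.

For large $j$, the map $y_j$ is injective and its image contains $\bar B_{5/2}$. Differentiating $y_j\circ y_j^{-1}=\mathrm{id}$ twice shows that $y_j^{-1}\to\mathrm{id}$ in $W^{2,8}$ on compact subsets of $B_3$. By Lemma 3, $\Phi_j\circ y_j^{-1}$ is eventually a $5/2$-chart.

(b) Otherwise there are points $q_j\to q$ and numbers $\lambda_j\to0$ with $\lambda_j>\rho(q_j)$. In fixed coordinates near $q$, put $\Phi_j(z)=q_j+\lambda_jF_jz$, where $F_j$ is an orthonormal frame at $q_j$ beginning with $X/u$. For the metrics $\lambda_j^{-2}g$ we have $U^{\Phi_j}\to U_0$ in $C^1(\bar B_3)$. Part (a) gives $\rho(q_j)\ge\frac52\lambda_j$, a contradiction. ∎

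## 3. The triangular system

Put $L=\mathcal L_Xg$. Below, $\ell(\cdot)$ denotes a linear expression in its arguments and $Q(\cdot)$ a quadratic one. Their coefficients are universal smooth functions of $U=(g,X)$. The symbol $\partial\ell$ denotes a sum of first derivatives of linear expressions.

**Lemma 5.** *In $\hat g$-harmonic coordinates, $P=A^{\mu\nu}\partial_\mu\partial_\nu$ and*
$$PX^\nu=\partial\ell(L),\tag{3}$$
$$Pg_{\alpha\beta}=\partial\ell(L,\partial X)+Q(\partial U)-2\sqrt{|g|}\,R_{\alpha\beta}.\tag{4}$$

*Proof.* Harmonicity of the coordinates means $\partial_\mu A^{\mu\nu}=0$, which gives the formula for $P$. It also lets us write the Lie derivative of the tensor density $A$ as
$$(\mathcal L_XA)^{\mu\nu}=\partial_\lambda\big(X^\lambda A^{\mu\nu}-X^\mu A^{\lambda\nu}\big)-A^{\mu\lambda}\partial_\lambda X^\nu .$$
The bracket is antisymmetric in $\lambda,\mu$. Applying $\partial_\mu$ therefore gives
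$$PX^\nu=-\partial_\mu(\mathcal L_XA)^{\mu\nu}.$$
By (2), the Leibniz rule and $\mathcal L_XX=0$, we have $\mathcal L_XA=\ell(L)$. This proves (3).

Next,
$$X^\lambda\partial_\lambda g_{\alpha\beta}=L_{\alpha\beta}-g_{\lambda\beta}\partial_\alpha X^\lambda-g_{\alpha\lambda}\partial_\beta X^\lambda .$$
By the chain rule, it follows that
$$X^\lambda\partial_\lambda\big(F(U)\big)=\ell(L,\partial X)\quad\text{for every smooth function }F.\tag{5}$$
Let $\Gamma^\nu=g^{\alpha\beta}\Gamma^\nu_{\alpha\beta}$ be the contracted Christoffel symbols of $g$. By $\partial_\mu A^{\mu\nu}=0$ and (5),
$$\sqrt{|g|}\,\Gamma^\nu=-\partial_\mu\big(\sqrt{|g|}\,g^{\mu\nu}\big)=2\partial_\mu\big(X^\mu\sqrt{|g|}\,u^{-2}X^\nu\big)=\ell(L,\partial X).$$
The coordinate formula for the Ricci tensor [6], valid in any signature, is
$$g^{\mu\nu}\partial_\mu\partial_\nu g_{\alpha\beta}=-2R_{\alpha\beta}+g_{\alpha\nu}\partial_\beta\Gamma^\nu+g_{\beta\nu}\partial_\alpha\Gamma^\nu+Q(\partial g).$$
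By (5) again,
$$X^\mu X^\nu\partial_\mu\partial_\nu g_{\alpha\beta}=X^\mu\partial_\mu\,\ell(L,\partial X)+Q(\partial U).$$
Add $2u^{-2}$ times the last identity to the previous one and multiply by $\sqrt{|g|}$. Since $L=\ell(\partial U)$, moving a coefficient inside a derivative costs only a term $Q(\partial U)$. This gives (4). ∎

Call a smooth pair a *stationary vacuum* if $\mathrm{Ric}_g=0$ and $\mathcal L_Xg=0$.

**Proposition 6.**

*(a) Let $\Psi$ be a 1-chart on whose image $|\mathrm{Ric}|_{\hat g}\le1$ and $u^{-1}|\mathcal L_Xg|_{\hat g}\le1$. Then $\|U^\Psi\|_{W^{1,p}(B_s)}\le C(p,s)$ for all $2\le p<\infty$ and $s<1$.*

*(b) Let $\Psi_j$ be 1-charts on whose images these two quantities tend to zero uniformly. Then a subsequence of $U_j=U^{\Psi_j}$ converges strongly in $W^{1,8}_{\rm loc}(B_1)$ to a stationary vacuum $U$. It satisfies $\|U\|_{C^k(B_s)}\le C(k,s)$ for all $k$ and $s<1$.*

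*Proof.* (a) The coefficients $A$ are uniformly elliptic and bounded in $C^{1/2}$. The term $Q(\partial U)$ is bounded in $L^4\subset W^{-1,p}$. Apply (E1) to (3) to bound $X$, and then to (4) to bound $g$.

(b) By the compact embeddings, we may assume that $U_j\to U$ uniformly and that $Q(\partial U_j)$ converges in $W^{-1,8}$. Let $P$ be the operator of $U$. Then
$$(P-P_j)U_j=\partial\big((A-A_j)\partial U_j\big)\to0\quad\text{in }W^{-1,8}.$$
By (3), $PX_j\to0$ in $W^{-1,8}$. Applying (E1) to $X_j-X_k$ shows that $X_j$ converges in $W^{1,8}_{\rm loc}$. By (4), $Pg_j$ now converges in $W^{-1,8}(B_s)$ for each $s<1$. So $g_j$ also converges in $W^{1,8}_{\rm loc}$.

The limit satisfies $\partial_\mu A^{\mu\nu}=0$, $L=0$, $\mathrm{Ric}=0$, (3) and (4) in the sense of distributions. By (a), it lies in $W^{1,16}_{\rm loc}$, so $Q(\partial U)\in L^8_{\rm loc}$.

If $v\in W^{1,8}_{\rm loc}$ and $Pv\in L^8_{\rm loc}$, then $v\in W^{2,8}_{\rm loc}$. Indeed, for a cutoff $\zeta$ we have $P(\zeta v)\in L^8$, and $\zeta v$ equals the solution given by (E3), by uniqueness of weak solutions. Applying this to (3) and then to (4) gives $U\in W^{2,8}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$.

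Finally, if $U\in C^{k,1/2}_{\rm loc}$ with $k\ge1$, Schauder theory applied to (3) and then (4) gives $U\in C^{k+1,1/2}_{\rm loc}$. The interior estimates at each stage have universal constants. ∎

## 4. A maximum principle for stationary vacua

For a stationary vacuum $U$, put
$$V=u^2,\qquad \omega=*(X^\flat\wedge dX^\flat),\qquad \sigma_U=V^{-1}\big(|dV|_{\hat g}^2+|\omega|_{\hat g}^2\big)^{1/2}.$$
The function $\sigma_U$ does not depend on coordinates or orientation. It is unchanged when $X$ is multiplied by a positive constant.

**Lemma 7.** *The function $\sigma_U$ has no positive local maximum. If $\sigma_U\equiv0$, then $g$ is flat and $X$ is parallel.*

*Proof.* We use the classical Ernst form of the stationary vacuum equations; see [8] or [2, (2.1)–(2.10)]. Locally $X=\partial_t$ and
$$g=-V(dt+\theta)^2+V^{-1}\gamma,$$
where $V$, the 1-form $\theta$ and the Riemannian metric $\gamma$ live on a 3-manifold. One has $\omega=\pm V^2*_\gamma d\theta=d\varphi$ for a local function $\varphi$. The map $E=(\varphi,V)$ is harmonic from $\gamma$ to the upper half-plane of curvature $-1$. With $\beta=V^{-2}(d\varphi^2+dV^2)$ the pulled-back hyperbolic metric,
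$$\mathrm{Ric}_\gamma=\tfrac12\beta,\qquad V\Delta V=|dV|^2-|d\varphi|^2.\tag{6}$$
In this proof, norms and derivatives refer to $\gamma$.

Put $w=|dE|=(\operatorname{tr}\beta)^{1/2}$ and $v=V^{-1/2}$, so that $\sigma_U=w/v$. The Bochner formula for harmonic maps [7] reads
$$\tfrac12\Delta w^2=|\nabla dE|^2+\langle\mathrm{Ric}_\gamma,\beta\rangle+(\operatorname{tr}\beta)^2-|\beta|^2 .$$
We have $|\beta|\le\operatorname{tr}\beta$, and $|\nabla dE|\ge|\nabla w|$ where $w>0$. Hence $\Delta w\ge\frac12w^3$ there. The second equation in (6) gives
$$\Delta v=v\big(\tfrac12w^2-\tfrac14|d\log V|^2\big).$$
Therefore, where $w>0$,
$$\operatorname{div}(v^2\nabla\sigma_U)=v\Delta w-w\Delta v\ge\tfrac14vw\,|d\log V|^2\ge0.\tag{7}$$

Near a positive local maximum, $\sigma_U$ is constant by the strong maximum principle. Then (7) gives $dV=0$ on that neighbourhood, and (6) gives $d\varphi=0$. So $\sigma_U=0$ there, a contradiction.

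If $\sigma_U\equiv0$, then $V$ is constant, $d\theta=0$ and $\mathrm{Ric}_\gamma=0$. A Ricci-flat 3-metric is flat, and the second claim follows. ∎

## 5. Proof of Theorem 1

Steps 1–4 show by contradiction that $\rho(x_0)/a$ has a universal positive lower bound. Convergence of pairs will mean strong convergence in $W^{1,8}_{\rm loc}$.

### Step 1. Blow-up

Suppose there are spacetimes $(M_j,g_j,X_j)$ satisfying (H) with $a=1$ and centres $o_j$, such that $\rho(o_j)<1/(2j)$.

Start at $x=o_j$. As long as there is a point $y\in\hat B(x,j\rho(x))$ with $\rho(y)\le\rho(x)/2$, replace $x$ by $y$. All the balls that occur lie in $\hat B(o_j,2j\rho(o_j))\subset\hat B(o_j,1)$. By Lemma 4(b), the process stops at some point $x_j$. Rescale $g_j$ so that $\rho(x_j)=2$. Then
$$\rho>1,\qquad|\mathrm{Ric}|_{\hat g}\le1/j,\qquad u^{-1}|\mathcal L_Xg|_{\hat g}\le1/j\qquad\text{on }\hat B(x_j,2j).$$

Let $\mathcal U$ be the set of all subsequential limits of $U^{\Psi_j}$, where the $\Psi_j:B_1\to M_j$ are 1-charts whose centres stay at bounded distance from $x_j$. By Proposition 6(b), every such sequence has a convergent subsequence. The elements of $\mathcal U$ are stationary vacua with uniform interior $C^k$ bounds.

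### Step 2. Changing the centre

**Lemma 8.** *Let $\Phi_j:B_R\to M_j$ be immersions such that $\Phi_j(0)$ stays at bounded distance from $x_j$ and $U^{\Phi_j}$ converges to a smooth pair $U=(g,X)$. Let $D\Subset B_R$ be convex and open, and let $z_0\in D$. Suppose every segment $[z_0,z]$ in $D$ has $\hat g$-length at most $1/10$.*

*Then, along a subsequence, there are 1-charts $\Psi_j$ and smooth maps $h_j:D\to B_{1/4}$ such that*
$$\Phi_j=\Psi_j\circ h_j\ \text{ on }D,\qquad h_j(z_0)=0,\qquad U^{\Psi_j}\to U'\in\mathcal U .$$
*Moreover, $h_j$ converges in $W^{2,8}_{\rm loc}(D)$ to a smooth local diffeomorphism $h$ with $h^*U'=(g,X/u(z_0))$.*

*Proof.* Take 1-charts $\Psi_j$ at $\Phi_j(z_0)$, and pass to a subsequence with $U^{\Psi_j}\to U'$. Since $\Phi_j^*\hat g_j\to\hat g$ uniformly on $D$, the images of the segments eventually have length less than $1/8$. Lemma 2 provides $h_j$. Its differential is bounded, because $\frac14h_j^*\delta\le\Phi_j^*\hat g_j$.

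The components of $h_j$ are harmonic for $\Phi_j^*\hat g_j$. So, with $A_j$ the coefficients (2) of $U^{\Phi_j}$,
$$A_j^{\mu\nu}\partial_\mu\partial_\nu h_j=-(\partial_\mu A_j^{\mu\nu})\,\partial_\nu h_j .$$
By (E2), $h_j$ is bounded in $W^{2,8}_{\rm loc}$, so a subsequence converges in $C^1_{\rm loc}$. The right-hand side then converges in $L^8_{\rm loc}$, and $(A-A_j)\partial^2h_j\to0$ in $L^8_{\rm loc}$. Applying (E2) with coefficients $A$ to $h_j-h_k$ gives convergence in $W^{2,8}_{\rm loc}$.

The limit $h$ is $\hat g$-harmonic, hence smooth. It satisfies $h^*\hat g'=\hat g$, so it is a local diffeomorphism. The last assertion is the limit of
$$h_j^*U^{\Psi_j}=\big(\Phi_j^*g_j,\ \Phi_j^*X_j/u_j(\Phi_j(z_0))\big).\qquad∎$$

### Step 3. All limits are flat

Put $S=\sup_{U\in\mathcal U}\sigma_U(0)$, which is finite. Given $U\in\mathcal U$ and $z_0\in B_1$, apply Lemma 8 on a small ball about $z_0$. It gives $U'\in\mathcal U$ with
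$$\sigma_U(z_0)=\sigma_{U'}(0)\le S .$$

Choose $U^k\in\mathcal U$ with $\sigma_{U^k}(0)\to S$. A subsequence converges in $C^\infty_{\rm loc}$ to a stationary vacuum on $B_1$ for which $\sigma\le S=\sigma(0)$. Lemma 7 forces $S=0$. Thus every $U\in\mathcal U$ is flat, with $X$ parallel and of unit length.

Since $B_1$ is simply connected, such a $U$ has a parallel orthonormal coframe beginning with $-X^\flat$. Integrating it gives a local diffeomorphism $\psi:B_1\to\mathbb R^4$ with $\psi^*U_0=U$, called a *developing map*. Apply Lemma 2 to $\psi$ and to the inclusion of the Euclidean ball $B(\psi(0),\frac12)$. This gives a smooth map $\tau:B(\psi(0),\frac12)\to B_1$ with
$$\psi\circ\tau=\mathrm{id},\qquad\tau^*U=U_0,\qquad|\tau(y)|\le2|y-\psi(0)|.\tag{8}$$

### Step 4. Inflation

Consider smooth local diffeomorphisms $f:\mathbb R^4\to\mathbb R^4$ with $f(0)=0$. Call $f$ **realizable** if, for some $R>1$ and along some subsequence, there are immersions $\Phi_j:B_R\to M_j$ with
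$$\Phi_j(0)=x_j,\qquad U^{\Phi_j}\to f^*U_0 .$$
This depends only on the values of $f$ near $\bar B_1$.

The map $z\mapsto z/4$ is realizable. To see this, take a convergent sequence of 1-charts $\Psi_j$ at $x_j$, and a developing map of the limit with $\psi(0)=0$. Then put $\Phi_j(z)=\Psi_j(\tau(z/4))$ on $B_2$.

We will deform $z/4$ into $3z$ by small local moves.

**Lemma 9.** *Let $f$ be realizable and 4-Lipschitz. Let $\tilde f$ be a smooth local diffeomorphism with $\tilde f(0)=0$ and $|\tilde f-f|\le1/40$. Suppose $\tilde f-f$ has compact support $K\subset B(z_0,1/40)$, where $z_0\in\bar B_1$. Then $\tilde f$ is realizable.*

*Proof.* Let $\Phi_j:B_R\to M_j$ realize $f$. Choose $1<R''<R'<R$ and put $D=B(z_0,1/40)\cap B_{R'}$. The Riemannian metric of $f^*U_0$ is $f^*\delta$, so segments from $z_0$ in $D$ have length at most $1/10$. Lemma 8 gives
$$\Phi_j=\Psi_j\circ h_j\ \text{ on }D,\qquad h_j\to h,\qquad h^*U'=f^*U_0 .$$

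Let $\psi$ be a developing map of $U'$. The differentials of $\psi\circ h$ and $f$ are parallel coframes of the same pair on the connected set $D$. So these maps differ by an affine map preserving $U_0$. After adjusting $\psi$, we have $\psi\circ h=f$, and in particular $\psi(0)=f(z_0)$.

Both $f(D)$ and $\tilde f(D)$ lie within distance $\frac1{10}+\frac1{40}=\frac18$ of $f(z_0)$. By (8), the maps $\tau\circ f$ and $\tau\circ\tilde f$ are defined on $D$ and have norm at most $1/4$. Uniqueness of lifts gives $h=\tau\circ f$. Define
$$\tilde h_j=h_j+\tau\circ\tilde f-\tau\circ f:\ D\to B_{3/4},\qquad
\tilde\Phi_j=\begin{cases}\Psi_j\circ\tilde h_j&\text{on }D,\\ \Phi_j&\text{on }B_{R'}\setminus K.\end{cases}$$
These two open sets cover $B_{R'}$, and the formulas agree on their overlap. Also $\tilde\Phi_j(0)=x_j$, because $\tilde f(0)=f(0)$.

Now $\tilde h_j\to\tau\circ\tilde f$ in $W^{2,8}_{\rm loc}(D)$, and $(\tau\circ\tilde f)^*U'=\tilde f^*U_0$. The normalizations of $X_j$ in $U^{\Psi_j}$ and $U^{\tilde\Phi_j}$ differ by the factor $u_j(\Phi_j(z_0))/u_j(x_j)$. This factor tends to $1$, because $f^*U_0$ has $u\equiv1$.

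Use Lemma 3 on $D$ and the original convergence off $K$. They show that, for large $j$, the maps $\tilde\Phi_j$ are immersions on $B_{R''}$ and realize $\tilde f$. ∎

Choose $z_1,\dots,z_N\in\bar B_1$ and $\chi_i\in C_c^\infty(B(z_i,1/40))$ with $\sum_i\chi_i=1$ near $\bar B_1$. For an integer $m\ge1$, put $s=11/(4m)$ and
$$f_{t,k}(z)=\Big(t+s\sum_{i\le k}\chi_i(z)\Big)z,\qquad\tfrac14\le t\le3,\quad0\le k\le N .$$
Fix $m$ so large that every $f_{t,k}-t\,\mathrm{id}$ is $\frac18$-Lipschitz and $|s\chi_i(z)z|\le1/40$ for all $i$ and $z$. Then each $f_{t,k}$ is a 4-Lipschitz local diffeomorphism fixing $0$, and Lemma 9 leads from $f_{t,k-1}$ to $f_{t,k}$.

We have $f_{t,0}=t\,\mathrm{id}$, and $f_{t,N}=(t+s)\,\mathrm{id}$ near $\bar B_1$. Starting at $t=1/4$ and applying Lemma 9 a total of $mN$ times, we find that $z\mapsto3z$ is realizable, say by $\Phi_j$.

The maps $z\mapsto\Phi_j(z/3)$ then satisfy the hypothesis of Lemma 4(a). So $\rho(x_j)\ge5/2$ along a subsequence, contradicting $\rho(x_j)=2$.

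### Step 5. The estimates

We have shown that (H) implies $\rho(x_0)>2ca$ for a universal $c\in(0,\frac14]$. The theorem is scale invariant, so we may assume $2ca=1$. Then $a\ge2$ is a universal constant.

Let $\Psi$ be a 1-chart at $x_0$ and put $U=U^\Psi$. Its image lies in $\hat B(x_0,2)\subset\hat B(x_0,a)$, so Proposition 6(a) applies. Restrict $\Psi$ to $B_{1/2}=B_{ca}$.

Assertion 1 follows from Lemma 2, and assertion 2 from (1). For every $p>0$ and $r\le1/2$, Cauchy–Schwarz and Proposition 6(a) give
$$\int_{B_r}|\partial U|^p\le|B_r|^{1/2}\Big(\int_{B_{1/2}}|\partial U|^{2p}\Big)^{1/2}\le C_p\,r^2 .$$
Since $\hat g$ is a smooth function of $U$ and $\frac12\le u/u(x_0)\le2$, assertion 3 follows. This proves Theorem 1. ∎

## 6. The constants must depend on $p$

This section is not needed for the proof. It justifies the remark made after Theorem 1.

**Proposition 10.** *Let $c_1,c_2>0$ and $0<\epsilon\le1/100$. There is a timelike field $X$ on Minkowski space, satisfying (H) with $x_0=0$ and $a=1$, with the following property. For all large $p$, no immersion $\Psi:B_{1/c_1}\to\mathbb R^4$ with $\Psi(0)=0$ and $\hat g$-harmonic coordinates satisfies*
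$$\Psi(B_{1/c_1})\supset\hat B(0,1/c_2),\qquad\sup|g-\eta|\le\epsilon,\qquad\int_{B_{1/c_1}}|\partial g|^p\le\epsilon .$$

*Proof.* Let $x$ be Cartesian coordinates, and let $Y=x^1\partial_0+x^0\partial_1$ be a boost Killing field. Take a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,0]$, $\zeta=1$ on $[2,\infty)$, and $0\le\zeta'\le1$. For $\kappa,\Lambda>0$, put
$$\lambda(x)=\Lambda\,\zeta\Big(\frac\kappa\Lambda\log\frac1{|x|}\Big),\qquad X=\partial_0+\lambda Y .$$
Then $\lambda=\Lambda$ near $0$, $|x|\lambda\le\kappa$, and $|x||d\lambda|\le\kappa$. Hence $|X-\partial_0|\le\kappa$ and $|\mathcal L_X\eta|\le2\kappa$. Fix a small universal $\kappa$. Then (H) holds and $\frac14\delta\le\hat g\le4\delta$, whatever the value of $\Lambda$.

Let $W^\nu=\nabla_\mu(u^{-2}X^\mu X^\nu)$. Near $0$ the field $X$ is Killing, so $W=u^{-2}\nabla_XX$ there, and $W(0)=\Lambda\partial_1$.

Suppose $\Psi$ exists for some $p\ge8$. Below, constants depend only on $c_1$ and $c_2$. The Christoffel symbols of $g=\Psi^*\eta$ satisfy $\|\Gamma\|_{L^8}\le C$.

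For a constant covector $\xi$ of Euclidean length one, the function $f=\xi\circ\Psi$ has nonzero parallel differential. Thus $\partial_\alpha\partial_\beta f=\Gamma^\nu_{\alpha\beta}\partial_\nu f$, and so $\big|\partial\log|\partial f|\big|\le|\Gamma|$. Morrey's inequality gives $\sup|\partial f|\le C\inf|\partial f|$. The covering property gives $\sup|\partial f|\ge1/C$. As $\xi$ is arbitrary, $|(d\Psi)^{-1}|\le C$. Since $|\det d\Psi|=\sqrt{|g|}\le2$, also $|d\Psi|\le C$.

By (2), $\Delta_{\hat g}v=\hat g^{\alpha\beta}\nabla_\alpha\nabla_\beta v+2W(v)$. Harmonicity of the coordinates therefore says
$$\hat g^{\alpha\beta}\Gamma^\nu_{\alpha\beta}=2W^\nu .$$
It follows that $|W|\circ\Psi\le C_*|\partial g|$, with $C_*$ independent of $\Lambda$ and $p$.

Choose $\Lambda=4C_*$. By continuity of $W$ and the bound on $d\Psi$, we have $|\partial g|\ge2$ on a ball $B_r$ whose radius is independent of $p$ and $\Psi$. Hence $2^p|B_r|\le\epsilon$, which fails for large $p$. ∎

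## References

[1] M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990), 429–445.

[2] M. T. Anderson, *On stationary vacuum solutions to the Einstein equations*, Ann. Henri Poincaré 1 (2000), 977–994; arXiv:gr-qc/0001091.

[3] J. Cheeger, *Finiteness theorems for Riemannian manifolds*, Amer. J. Math. 92 (1970), 61–74.

[4] B.-L. Chen, *On stationary solutions to the vacuum Einstein field equations*, Asian J. Math. 23 (2019), 609–630; arXiv:1606.00543.

[5] B.-L. Chen, *Local regularity of spacetimes under Ricci curvature and Lie derivative conditions*, arXiv:2510.09946 (2025).

[6] D. DeTurck and J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981), 249–260.

[7] J. Eells and J. H. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964), 109–160.

[8] R. Geroch, *A method for generating solutions of Einstein's equations*, J. Math. Phys. 12 (1971), 918–924.

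[9] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[10] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[11] H. Müller zum Hagen, *On the analyticity of stationary vacuum solutions of Einstein's equation*, Proc. Cambridge Philos. Soc. 68 (1970), 199–201.

[12] P. Petersen, G. Wei and R. Ye, *Controlled geometry via smoothing*, Comment. Math. Helv. 74 (1999), 345–363.
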